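\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hmargin=28mm,vmargin=30mm]{geometry}
\usepackage{microtype,url}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[No small Banach algebra contains all separable C$^*$-algebras]{No Banach algebra of density less than the continuum contains all separable C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
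We construct continuum many separable simple C$^*$-algebras such that a normed algebra of density $\kappa$ receives non-zero ring homomorphisms, continuous or not, from at most $\kappa$ of them. We obtain the same bound for injective ring homomorphisms of singly generated Banach algebras, for topological embeddings of singly generated semisimple Banach algebras and, when the target is commutative, for injective ring homomorphisms of quotients of uniform algebras. Consequently, a universal Banach algebra of density $\aleph_1$ exists exactly when the Continuum Hypothesis holds.

The main tool is a family of bounded flows on expander graphs. Banach spaces without the approximation property are not used.
\end{abstract}

\maketitle

\section{Introduction}

How large must a Banach algebra be if it contains a copy of every separable algebra from a given class? For some important classes a separable algebra suffices. Every separable uniform algebra embeds isometrically into $C(\Delta)$, where $\Delta$ is the Cantor set, and every separable exact C$^*$-algebra embeds into the Cuntz algebra $\mathcal O_2$ by Kirchberg's theorem \cite{KP}. On the other hand, the work of Junge and Pisier \cite{JP} shows that no separable C$^*$-algebra contains all separable C$^*$-algebras. That argument uses matrix norms, which a homomorphism into a general Banach algebra need not respect.

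Kania \cite{Kania} proved that no separable Banach algebra receives bounded injective homomorphisms from all separable commutative Banach algebras. His test algebras $X^*\oplus X\oplus\C$ are nilpotent, and they reduce the question to the theorem of Johnson and Szankowski \cite{JS1976,JS2009} on complementably universal spaces, which rests on the failure of the approximation property. This leaves open whether a separable Banach algebra can contain all separable C$^*$-algebras, all separable semisimple commutative algebras, or all singly generated algebras. It also leaves open what happens without continuity. We settle these questions, with the optimal bound on the density.

Our test algebras are complex Banach algebras. The target may be any real or complex normed algebra, possibly incomplete or non-unital. A \emph{ring homomorphism} is an additive and multiplicative map; it need not be linear, continuous or unital. A \emph{topological embedding} is a ring homomorphism that is a homeomorphism onto its range. A Banach algebra is \emph{singly generated} if it is the closed linear span of $a,a^2,a^3,\dots$ for some element $a$; such an algebra is separable and commutative. We write $\cc=2^{\aleph_0}$.

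\begin{theorem}\label{thm:main}
There are four families of separable Banach algebras, each indexed by a set of cardinality $\cc$, such that the following holds for every infinite cardinal $\kappa$ and every normed algebra $B$ of density at most $\kappa$:
\begin{enumerate}
\item[(A)] the first family consists of \emph{simple unital C$^*$-algebras}, and for at most $\kappa$ indices does the algebra admit a non-zero ring homomorphism into $B$;
\item[(B)] the second consists of \emph{singly generated} algebras, and for at most $\kappa$ indices does the algebra admit an injective ring homomorphism into $B$;
\item[(C)] the third consists of \emph{singly generated semisimple} algebras, and for at most $\kappa$ indices does the algebra admit a topological embedding into $B$;
\item[(D)] the fourth consists of \emph{quotients of uniform algebras}, and, if $B$ is commutative, for at most $\kappa$ indices does the algebra admit an injective ring homomorphism into $B$.
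\end{enumerate}
\end{theorem}

All four assertions of \cite[Theorem~1.1]{Kania} follow from the case $\kappa=\aleph_0$ of either (B) or (C).

\begin{cor}\label{cor:CH}
The least density of a Banach algebra into which all separable Banach algebras embed topologically is $\cc$. A Banach algebra of density $\aleph_1$ into which all Banach algebras of density at most $\aleph_1$ embed topologically exists if and only if $\cc=\aleph_1$. Both statements also hold in the commutative category.
\end{cor}

\begin{remark}
The positive results above limit further improvement. The algebras in (A) cannot be taken exact, and those in (D) cannot be taken uniform. In (C), topological embeddings cannot be replaced by bounded injective homomorphisms, because the Gelfand transform leads to such a homomorphism into $C(\Delta)$. We do not know whether (D) holds for non-commutative $B$.
\end{remark}

The one deep result needed for Theorem~\ref{thm:main} is property (T) for $\Gamma:=\mathrm{SL}_3(\mathbb Z)$; see \cite[Chapter~1]{BHV}.

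\begin{theorem}[Kazhdan]\label{thm:T}
There are a finite set $\Sigma\subseteq\Gamma$ containing the identity $1$ and a constant $c>0$ such that
\[
\sum_{g\in\Sigma}\norm{\pi(g)\xi-\xi}^2\ge c\norm{\xi}^2
\]
for every unitary representation $\pi$ of $\Gamma$ without non-zero invariant vectors and every vector $\xi$.
\end{theorem}

Fix such $\Sigma$ and $c$, and put $R:=\max\{1,2/c\}$. For a function $h$ on a $\Gamma$-set, write $(gh)(z)=h(g^{-1}z)$. We use Theorem~\ref{thm:T} through the next lemma, which is the dual form of the familiar $\ell_1$-Poincar\'e inequality for the expanders obtained by Margulis's method \cite{Margulis}.

\begin{lemma}\label{lem:flow}
Let $\Gamma$ act transitively on a finite set $Z$, and let $F:Z\to[-1,1]$ have sum zero. Then there are functions $h_g:Z\to[-R,R]$ $(g\in\Sigma)$ with $F=\sum_{g\in\Sigma}(gh_g-h_g)$.
\end{lemma}

\begin{proof}
The functions of sum zero in $\ell_2(Z)$ form a representation without non-zero invariant vectors. For $W\subseteq Z$, Theorem~\ref{thm:T} applied to $1_W-|W|/|Z|$ gives
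\[
\sum_{g\in\Sigma}|gW\triangle W|\ge c\,\frac{|W|\,|Z\setminus W|}{|Z|}\ge \frac1R\min\{|W|,|Z\setminus W|\}.
\]
Let $\nu:Z\to\R$ have median $m$. Taking $W=\{\nu>s\}$ and integrating over $s\in\R$, we get $\norm{\nu-m}_1\le R\sum_g\norm{g\nu-\nu}_1$. Hence
\[
|\langle F,\nu\rangle|=|\langle F,\nu-m\rangle|\le R\sum_{g\in\Sigma}\norm{g^{-1}\nu-\nu}_1.
\]
Thus $(g^{-1}\nu-\nu)_{g\in\Sigma}\mapsto\langle F,\nu\rangle$ is a well-defined functional of norm at most $R$ on a subspace of the real space $\ell_1(\Sigma\times Z)$. A Hahn--Banach extension $(h_g)_{g\in\Sigma}$ satisfies $\langle F,\nu\rangle=\sum_g\langle gh_g-h_g,\nu\rangle$ for all $\nu$.
\end{proof}

For parts (A)--(C) we attach test algebras to each set $S$ of odd primes. A fixed finite tuple of their elements satisfies, for each $p\notin S$, equations supplied by Lemma~\ref{lem:flow}. For each $p\in S$ there are functionals which prevent any nearby tuple from satisfying these equations. Different sets $S$ therefore give separated tuples in $B$. Part (D) uses an elementary separation argument instead.

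Disproving universality by counting separated tuples is the method of \cite{JS1976,JP,Ozawa}, and in \cite{Ozawa} the separation comes from property (T). Ozawa \cite{OzawaAmen} also applied finite actions of $\mathrm{SL}_3(\mathbb Z)$ to the amenability of Banach algebras. The nilpotent algebras in \S\ref{ss:nil} are trilinear variants of Kania's, and we follow him in recovering the multilinear form from one Hahn--Banach functional. The cardinal bound in Corollary~\ref{cor:CH}, taken on its own, could also be extracted from his construction and the method of \cite{JS1976}.

\section{The test algebras}

Throughout this section, $B$ is a normed algebra of density at most $\kappa$, where $\kappa$ is infinite. We regard $B$ as a real algebra, so $B^*$ denotes its real dual. A continuous ring homomorphism into $B$ is a bounded real-linear map.

\subsection{The common data}
Let $\mathcal P$ be the set of odd primes. For $p\in\mathcal P$, the group $\Gamma$ acts on $X_p:=\mathbb F_p^3\setminus\{0\}$. As $|X_p|$ is even, we may fix a function $f_p:X_p\to\{-1,1\}$ with sum zero. If $p\ne q$, then $\Gamma$ maps onto $\mathrm{SL}_3(\mathbb F_q)\times\mathrm{SL}_3(\mathbb F_p)$, by the Chinese remainder theorem applied to elementary matrices. So $\Gamma$ acts transitively on $X_q\times X_p$.

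Let $S\subseteq\mathcal P$ be non-empty. Put $Y_S:=\bigsqcup_{q\in S}X_q$, and let $f_S\in\ell_\infty(Y_S)$ be equal to $f_q$ on $X_q$. For $p\in\mathcal P\setminus S$ and $q\in S$, apply Lemma~\ref{lem:flow} to $F(y,x)=f_q(y)f_p(x)$ on $X_q\times X_p$, and set $a^p_{g,x}(y):=h_g(y,x)$ for $y\in X_q$. Letting $q$ run through $S$, we obtain functions $a^p_{g,x}\in\ell_\infty(Y_S)$ of norm at most $R$ such that
\begin{equation}\label{eq:flow}
f_p(x)f_S=\sum_{g\in\Sigma}\bigl(g\,a^p_{g,g^{-1}x}-a^p_{g,x}\bigr)\qquad(p\in\mathcal P\setminus S,\ x\in X_p).
\end{equation}
Let $D_S$ be the smallest $\Gamma$-invariant unital C$^*$-subalgebra of $\ell_\infty(Y_S)$ containing $c_0(Y_S)$, $f_S$ and all the $a^p_{g,x}$. It is separable.

A \emph{system} in $B$ is a tuple $(v,(U_g)_{g\in\Sigma})$, where $v\in B$ and each $U_g$ is an operator on $B$ of the form $b\mapsto b'b$ or $b\mapsto b'bb''$ with $b',b''\in B$. The distance between two systems is the largest of the norm distances between their entries. With this metric, the set of systems has density at most $\kappa$.

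For $M\in\N$, put $\varepsilon_M:=1/(4|\Sigma|M)$. We say that a system \emph{$M$-represents} $S$ if the following two conditions hold.
\begin{enumerate}
\item[($\alpha$)] For every $p\in\mathcal P\setminus S$ there are $b_{g,x}\in B$ $(g\in\Sigma,\ x\in X_p)$ of norm at most $M$ with
\[
\Bigl\lVert f_p(x)v-\sum_{g\in\Sigma}\bigl(U_gb_{g,g^{-1}x}-U_1b_{g,x}\bigr)\Bigr\rVert\le\varepsilon_M\qquad(x\in X_p).
\]
\item[($\beta$)] For every $p\in S$ there are $\lambda_x\in B^*$ $(x\in X_p)$ of norm at most $M$ with
\[
\lambda_x(v)=f_p(x),\qquad\norm{\lambda_xU_g-\lambda_{g^{-1}x}U_1}\le\varepsilon_M\qquad(g\in\Sigma,\ x\in X_p).
\]
\end{enumerate}
The set $S$ is \emph{represented in $B$} if some system $M$-represents it for some $M$. Parts (A)--(C) of the theorem all rest on the following lemma.

\begin{lemma}\label{lem:sep}
At most $\kappa$ sets $S$ are represented in $B$.
\end{lemma}

\begin{proof}
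Suppose that $(v,(U_g))$ and $(v',(U_g'))$ are at distance $\delta$ and $M$-represent distinct sets $S$ and $S'$, respectively. By symmetry, we may pick $p\in S\setminus S'$. Take $\lambda_x$ from ($\beta$) for the first system and $b_{g,x}$ from ($\alpha$) for the second. Write $n=|\Sigma|$, and let $\mathbb E$ denote the average over $x\in X_p$. Then
\begin{align*}
1=\mathbb E\,f_p(x)\lambda_x(v)
&\le M\delta+M\varepsilon_M+\sum_{g\in\Sigma}\mathbb E\,\lambda_x\bigl(U'_gb_{g,g^{-1}x}-U'_1b_{g,x}\bigr)\\
&\le M\delta+M\varepsilon_M+2nM^2\delta+nM\varepsilon_M\\
&\qquad+\sum_{g\in\Sigma}\mathbb E\bigl(\lambda_{g^{-1}x}(U_1b_{g,g^{-1}x})-\lambda_x(U_1b_{g,x})\bigr).
\end{align*}
The last sum vanishes, since $x\mapsto g^{-1}x$ permutes $X_p$. Hence $1\le3nM^2\delta+1/2$, that is, $\delta\ge1/(6nM^2)$. A uniformly separated set of systems has at most $\kappa$ elements. So at most $\kappa$ sets are $M$-represented for each $M\in\N$, and the lemma follows.
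\end{proof}

\subsection{C$^*$-algebras}
Let $\pi$ be the permutation representation of $\Gamma$ on $\ell_2(Y_S)$, and let $D_S$ act on this space by multiplication. Let $C_S$ be the separable C$^*$-algebra generated by $\pi(\Gamma)$ and $D_S$. It contains the matrix units $E_{x,y}$ for $x,y\in X_p$ and $p\in S$.

\begin{lemma}\label{lem:C}
If there is a continuous injective ring homomorphism $\theta:C_S\to B$, then $S$ is represented in $B$.
\end{lemma}

\begin{proof}
Put $v:=\theta(f_S)$ and $U_gb:=\theta(\pi(g))\,b\,\theta(\pi(g^{-1}))$. Then $U_g\theta(a)=\theta(ga)$ for $a\in D_S$. By \eqref{eq:flow}, condition ($\alpha$) holds with error zero for $b_{g,x}:=\theta(a^p_{g,x})$.

Let $p\in S$ and fix $o\in X_p$. The non-zero idempotent $\theta(E_{o,o})$ has norm at least $1$, so there is $\lambda\in B^*$ with $\norm\lambda\le1$ and $\lambda(\theta(E_{o,o}))=1$. Define
\[
\lambda_x(b):=\lambda\bigl(\theta(E_{o,x})\,b\,\theta(E_{x,o})\bigr)\qquad(x\in X_p).
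\]
From $E_{o,x}f_SE_{x,o}=f_p(x)E_{o,o}$ we get $\lambda_x(v)=f_p(x)$. From $E_{o,x}\pi(g)=E_{o,g^{-1}x}$ and its adjoint we get $\lambda_xU_g=\lambda_{g^{-1}x}=\lambda_{g^{-1}x}U_1$. Thus any integer $M\ge\max\{R\norm\theta,\norm\theta^2\}$ will do.
\end{proof}

The next proposition is a standard closing-off argument; compare \cite{Blackadar}.

\begin{prop}\label{prop:simple}
The algebra $C_S$ is a C$^*$-subalgebra of a separable unital C$^*$-algebra $\widetilde C_S$ which is simple as a ring and contains a sequence of isometries with mutually orthogonal ranges.
\end{prop}

\begin{proof}
An infinite multiple of the identity representation embeds $C_S$ into the Calkin algebra $\mathcal Q$. The algebra $\mathcal Q$ contains a sequence of isometries as required, and for every $a\in\mathcal Q$ of norm one there are $x,y\in\mathcal Q$ of norm at most $2$ with $xay=1$. Start from the C$^*$-algebra generated by $C_S$ and the isometries. Adjoin such $x,y$ for all $a$ in a countable dense subset of its unit sphere, and repeat this step countably many times. Let $\widetilde C_S$ be the closure of the union. Every $a'\in\widetilde C_S$ of norm one is at distance less than $1/4$ from some $a$ treated above, and then $xa'y$ is invertible in $\widetilde C_S$.
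\end{proof}

\subsection{Nilpotent algebras}\label{ss:nil}
These are an intermediate step towards (B) and (C). Let
\[
V:=V_1\oplus_1V_2\oplus_1V_3,\qquad V_1:=\ell_1(\Sigma),\quad V_2:=D_S,\quad V_3:=\ell_1(Y_S),
\]
and define $T(u,a,w):=\sum_{g,y}u(g)a(g^{-1}y)w(y)$ on $V_1\times V_2\times V_3$. For $v,v',v''\in V$, let $\tau(v,v',v'')$ be the sum of $T(z_1,z'_2,z''_3)$ over the six orderings $(z,z',z'')$ of $(v,v',v'')$, where subscripts denote components. Then $\tau$ is a symmetric trilinear form of norm at most $1$. Let $V'$ be the closed linear span of the functionals $\tau(v,v',\cdot)$ in the complex dual of $V$, and put
\[
N_S:=V\oplus_1V'\oplus_1\C,\qquad(v,\varphi,\zeta)(v',\varphi',\zeta'):=\bigl(0,\tau(v,v',\cdot),\varphi(v')+\varphi'(v)\bigr).
\]
We identify $V$ with the first summand. Write $(u_g)$ and $(w_y)$ for the unit vector bases of $V_1$ and $V_3$, write $d(a)$ for the copy of $a\in D_S$ in $V_2$, and put $e:=(0,0,1)$.

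\begin{prop}\label{prop:N}
The space $N_S$ is a separable commutative Banach algebra. It is generated by $V_1\cup V_2\cup V_3$, every element of this union has square zero, and
\begin{gather}
w_yu_g=w_{g^{-1}y}u_1,\qquad w_yu_1d(f_S)=f_S(y)e\qquad(g\in\Sigma,\ y\in Y_S),\label{eq:Nbeta}\\
f_p(x)u_1d(f_S)=\sum_{g\in\Sigma}\bigl(u_gd(a^p_{g,g^{-1}x})-u_1d(a^p_{g,x})\bigr)\qquad(p\in\mathcal P\setminus S,\ x\in X_p).\label{eq:Nalpha}
\end{gather}
If there is a continuous injective ring homomorphism $\theta:N_S\to B$, then $S$ is represented in $B$.
\end{prop}

\begin{proof}
The product is commutative and contractive. The product of three elements with first components $v,v',v''$ equals $\tau(v,v',v'')e$ for either bracketing, so it is associative. If $v\in V_i$, then $\tau(v,v,\cdot)=0$, so $v^2=0$. The definition of $T$ gives \eqref{eq:Nbeta} and $u_gd(a)=u_1d(ga)$; the latter turns \eqref{eq:flow} into \eqref{eq:Nalpha}. Products of two elements of $V$ span a dense subspace of $V'$, and products of three span $\C e$. So $V$ generates $N_S$, which is therefore separable.

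Given $\theta$, choose $\lambda\in B^*$ with $\lambda(\theta(e))=1$, and set
\begin{equation}\label{eq:system}
v:=\theta(u_1)\theta(d(f_S)),\quad U_gb:=\theta(u_g)b,\quad b_{g,x}:=\theta(d(a^p_{g,x})),\quad\lambda_x(b):=\lambda(\theta(w_x)b).
\end{equation}
By \eqref{eq:Nalpha} and \eqref{eq:Nbeta}, conditions ($\alpha$) and ($\beta$) hold with error zero once $M\ge\norm\theta\max\{R,\norm\lambda\}$.
\end{proof}

\subsection{Singly generated algebras}
We first recall a classical device, which goes back to von Neumann.

\begin{lemma}\label{lem:single}
A commutative Banach algebra generated by a sequence $(e_n)$ of idempotents is singly generated.
\end{lemma}

\begin{proof}
Choose $c_n>0$ with $c_{n+1}\le c_n/4$ and $\sum c_n\norm{e_n}<\infty$. Let $A_0$ be the closed subalgebra generated by $\sum c_ne_n$. Suppose that $e_m\in A_0$ for all $m<n$, so that $b:=\sum_{m\ge n}c_me_m\in A_0$. For a character $\chi$, we have $\chi(b)\in[0,c_n/3]$ if $\chi(e_n)=0$, and $\chi(b)\in[c_n,4c_n/3]$ if $\chi(e_n)=1$. The Riesz idempotent $j$ of $b$ for the second interval belongs to $A_0$ by Runge's theorem. The element $j-e_n$ is quasinilpotent and equal to its own cube, so it is zero. By induction, $A_0$ contains every $e_n$.
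\end{proof}

Feldman's example \cite{Feldman} shows that a non-zero nilpotent element can lie in the closed span of commuting idempotents. We arrange this for many elements at once, using an Arens--Hoffman extension \cite{AH} with a modified norm.

\begin{prop}\label{prop:extend}
Let $A$ be a unital commutative Banach algebra generated by countably many elements, each of which is idempotent or has square zero. Then $A$ embeds isometrically into a singly generated Banach algebra.
\end{prop}

\begin{proof}
Let $t\in A$ satisfy $t^2=0$ and $\norm t\le1$, and let $0<\delta\le1$. Put $\varepsilon:=\delta^2/4$ and
\[
|b|:=\inf\bigl\{\norm{b_0}+\tfrac\delta4\norm{b_1}:b=b_0+tb_1,\ b_0,b_1\in A\bigr\}\qquad(b\in A).
\]
Using $t^2=0$, we obtain
\[
\tfrac\delta4\norm b\le|b|\le\norm b,\qquad|bb'|\le|b|\,|b'|,\qquad|t|\le\tfrac\delta4,\qquad\norm{tb}\le|b|.
\]
Let $A':=A[s]/(s^2-\varepsilon t-(\varepsilon-2t)s)=A\oplus As$, with the complete norm $\norm{a+bs}:=\norm a+\delta|b|$. This norm is submultiplicative, because $\norm{a\cdot bs}\le\norm a\norm{bs}$ and
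\[
\norm{bs\cdot b's}=\varepsilon\norm{tbb'}+\delta|(\varepsilon-2t)bb'|\le\bigl(\varepsilon+\delta\varepsilon+\delta^2/2\bigr)|b|\,|b'|\le\delta^2|b|\,|b'|.
\]
Moreover, $(t+s)^2=\varepsilon(t+s)$. Thus $A'$ is an isometric extension of $A$, generated by $A$ and the idempotent $j:=(t+s)/\varepsilon$, and $\norm{t-\varepsilon j}\le\delta$.

Now scale the square-zero generators into the unit ball and list them as $t_1,t_2,\dots$, each occurring infinitely often. Perform the extension successively with $t=t_n$ and $\delta=1/n$, and complete the union. In the resulting algebra, each $t_n$ is a limit of scalar multiples of the adjoined idempotents. This algebra is therefore generated by countably many idempotents, and Lemma~\ref{lem:single} applies.
\end{proof}

\subsection{Semisimple algebras}
Here we use the errors allowed in ($\alpha$) and ($\beta$). Let $(t_i)_{i\in I}$ be the countable family consisting of the elements $u_g$, $w_y$, $d(f_S)$ and $R^{-1}d(a^p_{g,x})$ of $N_S$. Each $t_i$ lies in the unit ball of $V$ and has square zero. Let $\mu_0:N_S\to\C$ be the last coordinate. For a polynomial $r$ in commuting variables indexed by $I$, let $\norm r_1$ be the sum of the moduli of its coefficients.

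\begin{lemma}\label{lem:approx}
For $0<\delta\le1$ there are a semisimple commutative Banach algebra $P_{S,\delta}$ generated by countably many idempotents, elements $s_i$ $(i\in I)$ of its unit ball, and a complex-linear functional $\mu$ on it of norm at most $1$, such that
\begin{enumerate}
\item[(i)] $\norm{r(s)}\le\delta\norm r_1$ for every homogeneous quadratic polynomial $r$ with $r(t)=0$;
\item[(ii)] $\mu(s_is_js_k)=\mu_0(t_it_jt_k)$ for all $i,j,k\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the $\ell_1$-space with unit vector basis $(e_F)$ indexed by the finite subsets of $I$, with the product $e_Fe_G=e_{F\cup G}$. Each $e_F$ is idempotent. For finite $G\subseteq I$, the map $x\mapsto\sum_{F\subseteq G}x_F$ is a character, and it is non-zero at $x$ when $G$ is a minimal member of the support of $x$. Hence $P$ is semisimple. We shall obtain $P_{S,\delta}$ by renorming $P$.

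Put $s_i:=\delta^2e_{\{i\}}$. Define $\mu(e_F):=\delta^{-6}\mu_0(\prod_{i\in F}t_i)$ if $|F|=3$, and $\mu(e_F):=0$ otherwise. Then $\mu$ has norm at most $\delta^{-6}$ on $P$. For a monomial $m$ of degree $k$ we have
\begin{equation}\label{eq:monomial}
\mu(m(s))=\mu_0(m(t))\quad(1\le k\le3),\qquad|\mu(m(s))|\le\delta^{2k-6}\quad(k\ge4).
\end{equation}
Indeed, $m(s)=\delta^{2k}e_F$, where $F$ is the set of variables in $m$, and both sides of the first identity vanish unless $|F|=3$. In particular, (ii) holds.

Let $\mathcal G$ be the multiplicative semigroup generated by the $s_i$ and by all $\delta^{-1}r(s)$, where $r$ is as in (i) and $\norm r_1\le1$. It lies in the closed unit ball $P_1$ of $P$. We claim that $|\mu|\le1$ on $\mathcal G$. A product of generators with $l$ factors of the second kind has the form $Q(s)$, where $Q$ is homogeneous of degree $k\ge2l$ and $\norm Q_1\le\delta^{-l}$. If $k\le3$, then $\mu(Q(s))=\mu_0(Q(t))$, which is zero for $l\ge1$ and has modulus at most $1$ for $l=0$. If $k\ge4$, then \eqref{eq:monomial} gives $|\mu(Q(s))|\le\delta^{2k-6-l}\le1$. This proves the claim.

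Let $K$ be the closed absolutely convex hull of $\mathcal G\cup\delta^6P_1$. Then $K$ is closed under multiplication, $\delta^6P_1\subseteq K\subseteq P_1$, and $|\mu|\le1$ on $K$. The Minkowski functional of $K$ is an equivalent algebra norm on $P$ with the required properties.
\end{proof}

\begin{prop}\label{prop:P}
The $c_0$-sum $P_S$ of the algebras $P_{S,1/k}$ $(k\in\N)$ is semisimple and singly generated. If there is a topological embedding $\theta:P_S\to B$, then $S$ is represented in $B$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas~\ref{lem:approx} and~\ref{lem:single}. For the second, choose $L\ge1$ with $L^{-1}\norm a\le\norm{\theta(a)}\le L\norm a$ for all $a\in P_S$, and an integer $M\ge RL^2$. Then choose $\delta=1/k$ so that
\[
L^2(2+2R|\Sigma|)\delta\le\varepsilon_M.
\]
By the Hahn--Banach theorem there is $\lambda\in B^*$ with $\norm\lambda\le L$ and $\lambda\circ\theta=\operatorname{Re}\mu$ on $P_{S,\delta}$. Define $v$, $U_g$, $b_{g,x}$ and $\lambda_x$ by \eqref{eq:system}, with each $t_i$ replaced by $s_i$; thus $d(a^p_{g,x})$ is replaced by $R$ times the corresponding $s_i$. Then $\norm{b_{g,x}}\le RL\le M$ and $\norm{\lambda_x}\le L^2\le M$.

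By \eqref{eq:Nalpha} and Lemma~\ref{lem:approx}(i), the error in ($\alpha$) is at most $L(1+2R|\Sigma|)\delta$. By \eqref{eq:Nbeta} and Lemma~\ref{lem:approx}(i), the error in ($\beta$) is at most $2L^2\delta$. Finally, $\lambda_x(v)=f_p(x)$ by \eqref{eq:Nbeta} and Lemma~\ref{lem:approx}(ii).
\end{proof}

\subsection{Quotients of uniform algebras}
When $B$ is commutative, the binomial theorem can replace the expanders. Fix a family $\mathcal A$ of $\cc$ infinite subsets of $\N$ with pairwise finite intersections. For $J\in\mathcal A$ and $j\ge0$, put $\omega_j:=2^{-8}$ if $16^n\le j<16^{n+1}$ for some $n\in J$, and $\omega_j:=1/2$ otherwise. Let $\rho_j:=\omega_0\cdots\omega_{j-1}$, with $\rho_0:=1$. For $N=8\cdot16^n$ we have
\begin{equation}\label{eq:weights}
\rho_N\le2^{-7N}\quad\text{if }n\in J,\qquad\rho_{2N}\ge2^{-3N}\quad\text{if }n\notin J.
\end{equation}
Let $H$ be the uniform algebra generated by the coordinate functions $z,\xi_0,\xi_1,\dots,\eta_0,\eta_1,\dots$ on a countable product of unit circles. Let $Q_J$ be its quotient by the closed ideal generated by
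\begin{equation}\label{eq:ideal}
z\xi_{j+1}-\omega_j\xi_j,\qquad z\eta_k-\omega_k\eta_{k+1}\qquad(j,k\ge0).
\end{equation}
We use the same letters for the images of the coordinates, which have norm at most $1$.

\begin{lemma}\label{lem:Q}
In $Q_J$ we have $z^j\xi_j=\rho_j\xi_0$ and $z^j\eta_0=\rho_j\eta_j$ for all $j$, and $\xi_0\eta_0\ne0$.
\end{lemma}

\begin{proof}
The identities follow by induction. For a polynomial $F\in H$, let $\widehat F(m)$ be its coefficient at the monomial $m$, and set
\[
\psi(F):=\sum_{i,k\ge0}\frac{\rho_{i+k}}{\rho_k}\,\widehat F(z^i\xi_{i+k}\eta_k).
\]
Fix $i$, and consider the closed subgroup of the product of circles on which $\xi_{i+k}\eta_k$ does not depend on $k$. The monomials that agree with $z^i\xi_i\eta_0$ on this subgroup are exactly the $z^i\xi_{i+k}\eta_k$. Averaging translates of $F$ over the subgroup against the conjugate of this character therefore gives
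\[
\sum_k|\widehat F(z^i\xi_{i+k}\eta_k)|=\Bigl\lVert\sum_k\widehat F(z^i\xi_{i+k}\eta_k)\,z^i\xi_{i+k}\eta_k\Bigr\rVert_\infty\le\norm F_\infty.
\]
As $\rho_{i+k}/\rho_k\le2^{-i}$, the functional $\psi$ extends boundedly to $H$.

Multiply the first element of \eqref{eq:ideal} by a monomial $m$. Then $\psi$ vanishes on both terms unless $m=z^i\eta_k$ with $i+k=j$, in which case the value is $(\rho_{j+1}-\omega_j\rho_j)/\rho_k=0$. For the second element, the only relevant case is $m=z^i\xi_j$ with $j=i+k+1$, and the value is $\rho_j/\rho_k-\omega_k\rho_j/\rho_{k+1}=0$. So $\psi$ annihilates the ideal, whereas $\psi(\xi_0\eta_0)=1$.
\end{proof}

\begin{prop}\label{prop:Q}
If $B$ is commutative, then a continuous injective ring homomorphism $Q_J\to B$ exists for at most $\kappa$ sets $J\in\mathcal A$.
\end{prop}

\begin{proof}
Suppose otherwise. Then, for some $M\in\N$, more than $\kappa$ sets $J$ admit such a map $\theta$ with $\norm\theta\le M$ and $\norm{\theta(\xi_0\eta_0)}\ge1/M$. By the bound on the density of $B$, two of these maps, say $\theta:Q_J\to B$ and $\theta':Q_{J'}\to B$ with $J\ne J'$, satisfy
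\[
\norm{\theta'(z)-\theta(z)}\le2^{-7},\qquad\norm{\theta'(\xi_0)-\theta(\xi_0)}\le1/(2M^2).
\]
In particular, $\norm{\theta(\eta_0)\theta'(\xi_0)}\ge1/(2M)$.

Let $n\in J\setminus J'$ and $N=8\cdot16^n$, and put $h:=\theta'(z)-\theta(z)$. Since $B$ is commutative,
\[
\theta(\eta_0)\theta'(z)^{2N}=\sum_{k=0}^{2N}\binom{2N}{k}h^k\,\theta(z^{2N-k}\eta_0).
\]
Each $h^k\theta(z^{2N-k}\eta_0)$ has norm at most $M2^{-7N}$. For $k\le N$ this follows from Lemma~\ref{lem:Q} and \eqref{eq:weights}, and for $k>N$ from $\norm h\le2^{-7}$. So the sum has norm at most $M2^{-5N}$. In $Q_{J'}$, the element $\xi_0$ is the product of $z^{2N}$ and an element of norm at most $2^{3N}$, again by Lemma~\ref{lem:Q} and \eqref{eq:weights}. Hence
\[
1/(2M)\le\norm{\theta(\eta_0)\theta'(\xi_0)}\le M^22^{-2N}.
\]
This fails for large $n$ in the infinite set $J\setminus J'$.
\end{proof}

\section{Proof of the main theorem}

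It remains to remove the continuity assumptions. We do so by a gliding-hump argument of the kind used by Bade and Curtis \cite{BC}.

\begin{lemma}\label{lem:cont}
Let $A$ be a Banach algebra, let $A_n$ $(n\in\N)$ be closed subspaces of $A$, and let $x_n,y_n\in A$ satisfy $\norm{x_n}\le1$ and $y_mx_na=\delta_{mn}a$ for all $m,n\in\N$ and $a\in A_n$. Then every ring homomorphism $\theta$ from $A$ into a normed algebra is continuous on some $A_n$.
\end{lemma}

\begin{proof}
An additive map is $\mathbb Q$-linear, so if it is discontinuous, it is unbounded on every ball about $0$. If the conclusion fails, we can therefore choose $a_n\in A_n$ with $\norm{a_n}\le2^{-n}$ and $\norm{\theta(a_n)}>n\norm{\theta(y_n)}$. Put $a:=\sum_nx_na_n$. Then $y_na=a_n$, so $\norm{\theta(a_n)}\le\norm{\theta(y_n)}\norm{\theta(a)}$. This is a contradiction for $n\ge\norm{\theta(a)}$.
\end{proof}

The lemma applies to the $c_0$-sum $c_0(E)$ of copies of a unital Banach algebra $E$, with $A_n$ the $n$th summand and $x_n=y_n$ its identity. Thus an injective ring homomorphism $c_0(E)\to B$ yields a continuous injective ring homomorphism $E\to B$.

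\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first three families are indexed by the non-empty sets $S\subseteq\mathcal P$. By Lemma~\ref{lem:sep}, it suffices in each of these cases to show that $S$ is represented in $B$ whenever a map of the stated kind exists.

(A) Take the algebras $\widetilde C_S$ of Proposition~\ref{prop:simple}. A non-zero ring homomorphism $\widetilde C_S\to B$ is injective by simplicity. It is continuous by Lemma~\ref{lem:cont}, applied with $A_n=\widetilde C_S$, with $x_n$ the isometries with orthogonal ranges, and with $y_n=x_n^*$. Now restrict it to $C_S$ and use Lemma~\ref{lem:C}.

(B) Write $E^\sharp$ for the unitisation of $E$. By Proposition~\ref{prop:N}, the algebra $c_0(N_S^\sharp)^\sharp$ is generated by countably many idempotents and square-zero elements. By Proposition~\ref{prop:extend}, it embeds into a singly generated Banach algebra $G_S$. An injective ring homomorphism $G_S\to B$ yields a continuous one on $N_S^\sharp$, and hence on $N_S$. So $S$ is represented in $B$ by Proposition~\ref{prop:N}.

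(C) Take the algebras $P_S$ and use Proposition~\ref{prop:P}.

(D) For $J\in\mathcal A$, take the algebra of convergent sequences in $Q_J$. It is a quotient of the uniform algebra of convergent sequences in $H$. Since it contains $c_0(Q_J)$, an injective ring homomorphism from it into $B$ yields a continuous one on $Q_J$. Proposition~\ref{prop:Q} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CH}]
By Theorem~\ref{thm:main}(B), a Banach algebra containing all separable commutative Banach algebras has density at least $\cc$. Up to isometric isomorphism there are at most $\cc$ separable Banach algebras, so the $c_0$-sum $B_0$ of a set of representatives attains this bound. This proves the first statement and the necessity of $\cc=\aleph_1$ in the second.

Sufficiency is a standard saturation argument; the model-theoretic facts used are in \cite[Section~7]{BBHU}. An ultrapower $B_1$ of $B_0$ along a free ultrafilter on $\N$ has density $\cc$ and is $\aleph_1$-saturated. It therefore contains an isometric copy of every Banach algebra of density at most $\aleph_1$ that is elementarily equivalent to $B_0$. Let $A$ be any Banach algebra of density at most $\aleph_1$. Its finitely generated closed subalgebras embed isometrically into $B_0$, so $A$ embeds isometrically into some ultrapower of $B_0$. By the L\"owenheim--Skolem theorem, the image lies in an elementary subalgebra of density at most $\aleph_1$. Hence $A$ embeds isometrically into $B_1$.

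In the commutative category, form $B_0$ from the commutative algebras only and argue in the same way.
\end{proof}

\end{document}
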